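\documentclass[11pt]{article}

\usepackage[a4paper, bottom=3.5cm, top=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\sgn}{sgn}
\def\GF{\mathrm{GF}}
\def\Hcol#1{\#_{#1}H\text{-\textsc{Colouring}}}
\def\CSP#1#2{\#_{#1}\mathrm{CSP}(#2)}
\def\modP#1{\#_{#1}\mathrm{P}}
\def\redT{\leq^{\mathrm{T}}_{\mathrm{p}}}
\def\eqT{\equiv^{\mathrm{T}}_{\mathrm{p}}}
\let\phi=\varphi

\newcommand{\prob}[3]{\begin{description}\itemsep0pt
\item[\normalfont\it Name.]#1
\item[\normalfont\it Instance.]#2
\item[\normalfont\it Output.]#3
\end{description}}

\title{The complexity of modular graph homomorphism:\\ composite moduli}
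\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem of counting, modulo~$k$, the homomorphisms from an input graph to a fixed graph~$H$. For squarefree~$k$ its complexity is known, and is governed by the automorphisms of~$H$. We show that for every other modulus the classification problem is that of general constraint satisfaction. If $p$ is prime and $e\geq2$, the problems of counting $H$-colourings modulo~$p^e$ are, up to polynomial-time equivalence, exactly the problems of counting solutions to a constraint satisfaction problem modulo~$p$. Thus a dichotomy for bipartite graphs modulo~4 is equivalent to a dichotomy for all finite relational structures modulo all powers of two.

The proof uses a unique reduced form for every modulus, which turns counting modulo a prime power into counting modulo the prime, and an encoding of arbitrary relations in a graph by cancellation. The encoding also shows that symmetric matrices with entries in $\{0,\pm1\}$ capture all of constraint satisfaction modulo an odd prime.
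\end{abstract}

\section{Graph homomorphism}\label{secGraphHom}

Many counting problems on graphs ask for the number of ways to colour the vertices when only certain pairs of colours may appear on an edge. The permitted pairs themselves form a graph.

\begin{defn}
An {\em $H$-colouring} of a graph~$G$, or {\em homomorphism} from $G$ to~$H$, is a map $V(G)\to V(H)$ that sends edges to edges. We write $\hom(G,H)$ for the number of such maps, and call the vertices of~$H$ {\em colours}.
\end{defn}

Graphs are finite and may have loops. When the count is taken modulo an integer, copying a colour has two effects that will be central to this paper.

\begin{ex}\label{exOnce}
Replace an unlooped colour~$a$ by $p$ copies, all with the same neighbours as~$a$. A colouring that used~$a$ on $t$ vertices gives rise to $p^t$ new colourings. Modulo~$p$, the colour has been deleted. Modulo~$p^2$, it can still be used, but on only one vertex.
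\end{ex}

\begin{ex}\label{exMinus}
Replace $a$ by $k-1$ copies instead. The same colouring now contributes $(-1)^t$ modulo~$k$. An unweighted graph can therefore carry out inclusion--exclusion.
\end{ex}

For a fixed graph~$H$, Hell and Ne\v{s}et\v{r}il~\cite{HN90} classified the complexity of deciding whether an $H$-colouring exists, and Dyer and Greenhill~\cite{DG00} that of computing $\hom(G,H)$ exactly. Call $H$ {\em trivial} if each of its components is an isolated vertex, a complete graph with all loops, or a complete bipartite graph without loops. Exact counting is in polynomial time for trivial~$H$, and is $\#\mathrm P$-complete otherwise. Much more work was needed to extend this result to weighted graphs~\cite{GGJT10,CCL13} and to constraint satisfaction problems (CSPs)~\cite{Bul13,DR13}.

Our subject is the following problem, for a fixed integer $k\geq2$.
\prob{$\Hcol{k}$.}{A graph~$G$.}{$\hom(G,H)$ modulo~$k$.}
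Faben and Jerrum~\cite{FJ15} began its study. They showed that, modulo a prime~$p$, the graph~$H$ may be replaced by a unique reduced form with no automorphism of order~$p$. For $p=2$ they conjectured that the problem is hard unless the reduced form is trivial, and proved this for trees. Bulatov and Kazeminia~\cite{BK22} proved the conjecture for all graphs and all primes. That settles every squarefree modulus. Higher powers of a prime behave differently: the path on four vertices is easy modulo~2 and hard modulo~4~\cite{GLS18}. They were left open in~\cite{BK22}.

We determine which problems arise for the remaining moduli. For $e\geq2$, every problem $\Hcol{p^e}$ is equivalent to a CSP counted modulo~$p$, and every CSP counted modulo any power of~$p$ is equivalent to a problem $\Hcol{p^e}$. (See Theorem~\ref{thmMain}.) So composite moduli for graphs and prime moduli for CSPs, two directions left open by~\cite{BK22}, are the same problem. We do not prove a dichotomy for that problem. We prove that a dichotomy on either side gives one on the other, through explicit translations. We also show that the criterion for prime moduli does not extend: modulo~4 there are easy cases that encode Gaussian elimination (Example~\ref{exLinear}).

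We close the section with related work and the sources of our methods. Modular CSPs on a two-element domain were classified for every modulus by Faben~\cite{Fab08} and, with weights, by Guo, Huang, Lu and Xia~\cite{GHLX11}, who pass from a prime to its powers in that setting. For larger domains and prime moduli there are partial results of Bulatov and Kazeminia~\cite{KB25,BK25}. Our reduced form extends that of~\cite{FJ15}, and like it rests on Lov\'asz's counting argument~\cite{Lov67}. That a linear combination of homomorphism counts inherits the complexity of its terms was shown for exact counting by Chen, Curticapean and Dell~\cite{CCD19}, and for prime moduli by Lagodzinski, G\"obel, Casel and Friedrich~\cite{LGCF21}. We recover digits from binomial coefficients as Beigel and Gill~\cite{BG92} do for complexity classes. The model for our encoding is the theorem of Feder and Vardi~\cite{FV98} that every decision CSP is equivalent to a digraph homomorphism problem, and we follow them in using paths as labels. For counting, however, each instance that is not an intended encoding must have a count that we can control, and we arrange this by cancellation.

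\section{Modular counting complexity}\label{secComplexity}

\subsection{Structures}

A {\em structure} $\Gamma$ consists of a finite set $V(\Gamma)$ and a finite list of relations on it, each of arity at least one. The set may be empty, in which case $\Gamma$ is {\em null}. Two structures are {\em similar} if their lists have the same arities. A homomorphism from a structure~$J$ to a similar structure~$\Gamma$ is a map $V(J)\to V(\Gamma)$ that sends each tuple of each relation of~$J$ into the corresponding relation of~$\Gamma$. We call the elements of~$J$ {\em variables}, its tuples {\em constraints}, and the homomorphisms {\em solutions}.
\prob{$\CSP{k}{\Gamma}$.}{A structure $J$ similar to~$\Gamma$.}{$\hom(J,\Gamma)$ modulo~$k$.}
A graph is a structure with one symmetric binary relation, so $\Hcol{k}$ is a special case. We write $\Gamma^c$ for $\Gamma$ with a unary relation $\{a\}$ added for each $a\in V(\Gamma)$. An instance of $\CSP{k}{\Gamma^c}$ can thus {\em pin} variables to chosen values.

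\subsection{Equivalence}

The class $\modP{k}$ consists of the functions in $\#\mathrm P$ reduced modulo~$k$. We write $A\redT B$ if $A$ can be solved in polynomial time with an oracle for~$B$, and $A\eqT B$ if there are reductions both ways. Hardness is defined with respect to these reductions.

The {\em join} of finitely many problems is the problem whose input names one of them and gives an instance of it. By the Chinese remainder theorem, $\CSP{k}{\Gamma}$ is equivalent to the join of the problems $\CSP{p^e}{\Gamma}$, where $k=\prod p^e$ is the prime factorisation. So it is enough to understand prime powers. For graphs, exponent one is covered by the following theorem, which we quote only for comparison.

\begin{thm}[Bulatov and Kazeminia~\cite{BK22}]\label{thmBK}
Let $p$ be prime, and let $H$ be a graph with no automorphism of order~$p$. Then $\Hcol{p}$ is in polynomial time if $H$ is trivial, and is $\modP{p}$-complete otherwise.
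\end{thm}

Our main result concerns all other exponents.

\begin{thm}\label{thmMain}
Let $p$ be prime, and let $e\geq2$ and $f\geq1$.
\begin{enumerate}
\item[(a)] For every structure~$\Gamma$ there is a connected bipartite graph~$H$ such that
$$\CSP{p^f}{\Gamma}\eqT\Hcol{p^e}.$$
\item[(b)] For every graph~$H$ there is a structure~$\Gamma$ for which the same equivalence holds.
\end{enumerate}
Both translations are computable.
\end{thm}

Say that a family of problems has a {\em dichotomy at~$p$} if each member is in polynomial time or is $\modP{p}$-hard. The next statement is immediate from the theorem and Theorem~\ref{thmBK}.

\begin{cor}\label{corDichotomy}
For each prime~$p$, if one of the following families has a dichotomy at~$p$, then they all do.
\begin{enumerate}
\item $\Hcol{p^2}$, for connected bipartite graphs~$H$.
\item $\Hcol{p^e}$, for all graphs~$H$ and all $e\geq1$.
\item $\CSP{p}{\Gamma}$, for all structures~$\Gamma$.
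\item $\CSP{p^e}{\Gamma}$, for all structures~$\Gamma$ and all $e\geq1$.
\end{enumerate}
\end{cor}

Sections~\ref{secReduced} and~\ref{secPinning} pass from prime powers to primes. Section~\ref{secGraphs} passes from structures to graphs and completes the proof.

\section{Reduced forms}\label{secReduced}

In this section and the next, all structures under comparison are similar. For a composite modulus the reduced form need not be a single structure, so we work with finite formal sums $\mathbf S=\sum_R c_RR$. Here the structures~$R$ are pairwise non-isomorphic and the coefficients are integers. We set $\hom(J,\mathbf S)=\sum_Rc_R\hom(J,R)$, and call $R$ a {\em constituent} if $c_R\neq0$. For a fixed modulus~$k$, put
$$k_R=k/\gcd(k,|\Aut(R)|).$$
Note that $c\,|\Aut(R)|\equiv0\pmod k$ if and only if $k_R$ divides~$c$.

\begin{defn}\label{defReduced}
A {\em reduced form} of~$\Gamma$ modulo~$k$ is a formal sum $\mathbf S=\sum_Rc_RR$ such that $0\leq c_R<k_R$ for all~$R$, and $\hom(J,\Gamma)\equiv\hom(J,\mathbf S)\pmod k$ for all~$J$.
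\end{defn}

\begin{thm}\label{thmReduced}
For every $k\geq2$, every structure~$\Gamma$ has exactly one reduced form modulo~$k$, up to isomorphism of the constituents. It is computable from $\Gamma$ and~$k$, and its constituents are induced substructures of~$\Gamma$.
\end{thm}

When $k$ is prime, the reduced form of~\cite{FJ15}, taken with coefficient~1, satisfies Definition~\ref{defReduced}. The two notions therefore agree.

\subsection{The Lov\'asz vector modulo $k$}

An {\em embedding} of $R$ in~$\Gamma$ is an isomorphism from $R$ to an induced substructure of~$\Gamma$. Let $\emb(R,\Gamma)$ count the embeddings, and let $\ind(R,\Gamma)$ count the induced substructures isomorphic to~$R$. Then $\emb(R,\Gamma)=|\Aut(R)|\ind(R,\Gamma)$. Both functions extend linearly to formal sums in the second argument.

\begin{lem}\label{lemEmbed}
Fix a structure~$R$. Given a structure~$J$ with $V(R)\subseteq V(J)$, one can construct in polynomial time structures $J_1,\ldots,J_t$ and signs $\epsilon_1,\ldots,\epsilon_t$ with the following property. For every~$\Gamma$, the number of homomorphisms $J\to\Gamma$ whose restriction to $V(R)$ is an embedding of~$R$ equals $\sum_i\epsilon_i\hom(J_i,\Gamma)$. The number~$t$ depends only on~$R$.
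\end{lem}

\begin{proof}
A map $\psi:V(R)\to V(\Gamma)$ is an embedding exactly when it takes tuples of each relation to tuples, takes non-tuples to non-tuples, and takes distinct elements to distinct elements. Its indicator is therefore a product of factors of the three forms
$$[\psi(\mathbf x)\in Q],\qquad 1-[\psi(\mathbf x)\in Q],\qquad 1-[\psi(u)=\psi(v)],$$
where $Q$ is a relation of~$\Gamma$. Expand the product. Up to sign, each term is the indicator of a set of constraints and equalities on~$V(R)$. Summing that term over all homomorphisms $J\to\Gamma$ gives $\pm\hom(J_i,\Gamma)$, where $J_i$ is obtained from~$J$ by adding the constraints and identifying the equated variables.
\end{proof}

\begin{lem}\label{lemLovasz}
Let $\mathbf S$ be a formal sum. Then $\hom(J,\mathbf S)\equiv0\pmod k$ for all~$J$ if and only if $\emb(R,\mathbf S)\equiv0\pmod k$ for all~$R$.
\end{lem}

\begin{proof}
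Lemma~\ref{lemEmbed} with $J=R$ expresses $\emb(R,\cdot)$ as an integer combination of homomorphism counts. This gives the forward direction.

For the converse, let $\sur(J,R)$ count the homomorphisms from $J$ onto the set~$V(R)$. Grouping homomorphisms by the substructure that their image induces gives
$$\hom(J,\Gamma)=\sum_R\frac{\sur(J,R)}{|\Aut(R)|}\,\emb(R,\Gamma).$$
The group $\Aut(R)$ acts freely on the surjective homomorphisms, so the coefficients are integers. They do not depend on~$\Gamma$, so the identity holds for formal sums too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmReduced}]
By Lemma~\ref{lemLovasz}, the congruence in Definition~\ref{defReduced} holds if and only if $\emb(R,\Gamma)\equiv\emb(R,\mathbf S)\pmod k$ for every~$R$. Now $\ind(R,R)=1$, and $\ind(R,R')=0$ for every other~$R'$ that is no larger than~$R$. After dividing by $|\Aut(R)|$, the condition becomes
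\begin{equation}\label{eqTriangular}
c_R\equiv\ind(R,\Gamma)-\sum_{|V(R')|>|V(R)|}c_{R'}\ind(R,R')\pmod{k_R}\qquad\text{for every }R.
\end{equation}
Suppose some constituent of a reduced form does not embed in~$\Gamma$, and let $R$ be a largest such. All larger constituents embed in~$\Gamma$, so $R$ embeds in none of them. Then \eqref{eqTriangular} gives $c_R=0$, a contradiction.

We may therefore restrict attention to sums of induced substructures of~$\Gamma$. For these, \eqref{eqTriangular} holds automatically when $R$ does not embed in~$\Gamma$. The remaining congruences, taken in decreasing order of the size of~$R$, determine each $c_R$ uniquely in the range $0\leq c_R<k_R$.
\end{proof}

\begin{ex}
Modulo~8, the reduced form of the complete graph $K_4$ is $2K_2+7K_0$, where $K_0$ is null. So proper 4-colourings can be counted modulo~8 in polynomial time. Modulo~16, the reduced form is $K_4$ itself.
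\end{ex}

\section{Pinning values to variables}\label{secPinning}

The reduced form determines the complexity of counting modulo a prime power in terms of problems modulo the prime.

\begin{thm}\label{thmPrime}
Let $p$ be prime and $e\geq1$. For every structure~$\Gamma$, the problem $\CSP{p^e}{\Gamma}$ is equivalent to the join of the problems $\CSP{p}{R^c}$, where $R$ ranges over the constituents of the reduced form of~$\Gamma$ modulo~$p^e$.
\end{thm}

We need two lemmas. The first says that, once pinning is available, the higher digits of the count are no harder than the lowest.

\begin{lem}\label{lemDigits}
For every structure~$R$, prime~$p$ and $e\geq1$, we have $\CSP{p^e}{R^c}\redT\CSP{p}{R^c}$.
\end{lem}

\begin{proof}
Let $J$ be an instance with variables $x_1,\ldots,x_n$, and let $N$ be its number of solutions. By Lucas's theorem, $\binom{N}{p^j}$ is congruent modulo~$p$ to the coefficient of $p^j$ in the base-$p$ expansion of~$N$. It is therefore enough to compute $\binom Nt$ modulo~$p$ for each fixed $t\geq1$.

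Order $V(R)$ arbitrarily, and order the solutions lexicographically. Then $\binom Nt$ counts the sequences of solutions $\phi_1<\cdots<\phi_t$. The inequality $\phi_i<\phi_{i+1}$ holds if and only if there is a triple $(d_i,a_i,b_i)$, with $a_i<b_i$, such that
$$\phi_i(x_d)=\phi_{i+1}(x_d)\text{ for }d<d_i,\qquad\phi_i(x_{d_i})=a_i,\qquad\phi_{i+1}(x_{d_i})=b_i.$$
The triple is unique when it exists. Once all $t-1$ triples are fixed, the corresponding sequences are the solutions of one instance over~$R^c$: take $t$ copies of~$J$, and make the identifications and pinnings displayed above. Hence $\binom Nt$ is the sum of the numbers of solutions of at most $(n|V(R)|^2)^{t-1}$ instances, each constructible in polynomial time.
\end{proof}

\begin{lem}\label{lemExtract}
Let $\mathbf S=\sum_Qc_QQ$ be a formal sum, and let $R$ be a constituent of largest size. If $c_R|\Aut(R)|\not\equiv0\pmod{p^e}$, then $\CSP{p}{R^c}$ reduces to the evaluation of $\hom(\cdot,\mathbf S)$ modulo~$p^e$.
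\end{lem}

\begin{proof}
Let $J$ be an instance over~$R^c$. If some variable is pinned to two different values, the answer is~0. Otherwise, add the elements of $V(R)$ as new variables, identify each variable pinned to~$a$ with the new variable~$a$, and discard the pinning constraints. Call the result~$J'$. The solutions of~$J$ correspond to the homomorphisms $J'\to R$ that are the identity on~$V(R)$.

For each constituent~$Q$, count the homomorphisms $J'\to Q$ that restrict to an embedding of~$R$. If $Q\neq R$ there are none, since $Q$ is neither larger than~$R$ nor isomorphic to it. If $Q=R$, the restriction is an automorphism, and each automorphism arises from exactly $\hom(J,R^c)$ homomorphisms. By Lemma~\ref{lemEmbed}, a constant number of oracle calls therefore yields
$$c_R\,|\Aut(R)|\,\hom(J,R^c)\pmod{p^e}.$$
The known factor $c_R|\Aut(R)|$ is not divisible by~$p^e$, so this determines $\hom(J,R^c)$ modulo~$p$.
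\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPrime}]
Write the reduced form as $c_1R_1+\cdots+c_mR_m$, with the constituents in non-increasing order of size. An oracle for the join gives each $\hom(J,R_i)$ modulo~$p^e$, by Lemma~\ref{lemDigits}. Hence it gives $\hom(J,\Gamma)$ modulo~$p^e$.

For the converse, put $\mathbf S_i=c_iR_i+\cdots+c_mR_m$. An oracle for $\CSP{p^e}{\Gamma}$ evaluates $\hom(\cdot,\mathbf S_1)$ modulo~$p^e$. Suppose we can evaluate $\hom(\cdot,\mathbf S_i)$ modulo~$p^e$. Since $0<c_i<k_{R_i}$ for $k=p^e$, Lemma~\ref{lemExtract} lets us solve $\CSP{p}{R_i^c}$. Lemma~\ref{lemDigits} then gives $\hom(\cdot,R_i)$ modulo~$p^e$, and by subtraction we can evaluate $\hom(\cdot,\mathbf S_{i+1})$. There are only $m$ steps, so the composed reductions run in polynomial time.
\end{proof}

If $p^e$ does not divide $|\Aut(\Gamma)|$, then $\Gamma$ is its own reduced form. So the complexity stabilises as the exponent grows.

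\begin{cor}
If $p^e$ does not divide $|\Aut(\Gamma)|$, then $\CSP{p^e}{\Gamma}\eqT\CSP{p}{\Gamma^c}$.
\end{cor}

Constituents are induced substructures, so classifications for bounded domain size also pass from primes to prime powers. For example, $\CSP{2}{\Gamma}$ is in polynomial time or $\modP2$-complete whenever $\Gamma$ has at most three elements~\cite{Fab08,BK25}. By Theorem~\ref{thmPrime}, these structures have a dichotomy at~2 for every modulus~$2^e$.

Finally, we package the join as a single problem.

\begin{cor}\label{corRadical}
Let $k\geq2$, and let $s$ be the product of the primes dividing~$k$. From any structure~$\Gamma$ one can compute a structure~$\Gamma'$ with $\CSP{k}{\Gamma}\eqT\CSP{s}{\Gamma'}$. If $k$ is a prime power, then $\{a\}$ is a relation of~$\Gamma'$ for every $a\in V(\Gamma')$.
\end{cor}

\begin{proof}
By the Chinese remainder theorem and Theorem~\ref{thmPrime}, $\CSP{k}{\Gamma}$ is equivalent to a join of problems $\CSP{p_i}{R_i^c}$, where each $p_i$ divides~$k$. Null constituents give constant-time problems and can be omitted. If nothing remains, let $\Gamma'$ have one element~$a$ and the single relation~$\{a\}$.

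Otherwise, give each $R_i^c$ its own set of relation symbols. Let $\Gamma'$ be the disjoint union, over all~$i$, of $s/p_i$ copies of~$R_i^c$. Homomorphism counts multiply over the components of an instance, and a variable in no constraint contributes a known factor. So consider a connected instance~$J$ with at least one constraint. If it uses symbols belonging to two different indices, it has no solutions. If it uses only the symbols of~$R_i^c$, then
$$\hom(J,\Gamma')=(s/p_i)\hom(J,R_i^c).$$
This residue modulo~$s$ determines, and is determined by, $\hom(J,R_i^c)$ modulo~$p_i$. When $k$ is a prime power, $s/p_i=1$, which gives the last assertion.
\end{proof}

\section{Graphs}\label{secGraphs}

We now encode an arbitrary structure in a graph.

\begin{thm}\label{thmEncode}
Let $s\geq2$, and let $k$ be a positive multiple of~$s^2$. From any structure~$\Gamma$ one can construct a connected bipartite graph~$H$ such that $\CSP{s}{\Gamma}\eqT\Hcol{k}$.
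\end{thm}

The difficulty is that an input graph carries no labels. Nothing tells us which of its vertices are meant as variables and which as constraints, and a sum over all possible readings could be hard even when $\Gamma$ is easy. We shall use Example~\ref{exOnce} to single out one vertex of the input as a root. We then use Example~\ref{exMinus} to cancel all readings but at most one for each choice of root.

\subsection{Weights and demands}

If the colours of a graph~$B$ have integer weights $w(b)$, put
$$Z_B(G)=\sum_{\psi:G\to B}\ \prod_{v\in V(G)}w(\psi(v)),$$
where the sum is over homomorphisms.

\begin{lem}\label{lemWeights}
For every $k\geq2$ and every bipartite graph~$B$ with integer weights, there is a connected bipartite graph~$H$ such that $\hom(G,H)\equiv Z_B(G)\pmod k$ for all~$G$.
\end{lem}

\begin{proof}
Add a new colour of weight~0 to each side of~$B$, and join it to every colour on the other side, including the other new colour. This makes $B$ connected and does not change~$Z_B$. Now replace each colour~$b$ by $m(b)$ copies, where $1\leq m(b)\leq k$ and $m(b)\equiv w(b)\pmod k$. Join copies of adjacent colours. Each $B$-colouring~$\psi$ then gives rise to $\prod_vm(\psi(v))$ colourings by the new graph.
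\end{proof}

An $H$-colouring restricts the colours that the neighbours of a vertex may have. With signs, we can also insist that a certain kind of neighbour is present.

\begin{defn}
Let $A$ be a graph without loops, in which each colour~$a$ has a finite list of subsets of $V(A)$, called its {\em demands}. In an $A$-colouring~$\phi$ of~$G$, a demand~$X$ of $\phi(v)$ is {\em met} at~$v$ if $\phi(u)\in X$ for some neighbour~$u$ of~$v$. The colouring is {\em satisfied} if every demand is met at every vertex.
\end{defn}

Define a graph $\widehat A$ as follows. Its colours are the pairs $(a,S)$, where $S$ is a sublist of the demands of~$a$. The sign of such a colour is $\sgn(a,S)=(-1)^{|S|}$. Two colours $(a,S)$ and $(a',S')$ are adjacent if $a$ and $a'$ are adjacent in~$A$, no demand in~$S$ contains~$a'$, and no demand in~$S'$ contains~$a$. Every $\widehat A$-colouring~$\psi$ {\em lifts} the $A$-colouring given by its first coordinates.

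\begin{lem}\label{lemDemands}
For each $A$-colouring $\phi$ of a graph~$G$,
$$\sum_{\psi\text{ lifting }\phi}\ \prod_{v\in V(G)}\sgn\psi(v)=\begin{cases}1&\text{if $\phi$ is satisfied,}\\0&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
Let $U_v$ be the list of demands of $\phi(v)$ that are not met at~$v$. By the definition of adjacency, the map $v\mapsto(\phi(v),S_v)$ is an $\widehat A$-colouring if and only if $S_v\subseteq U_v$ for every~$v$. The sum is therefore $\prod_v\sum_{S\subseteq U_v}(-1)^{|S|}$. This is~1 if every $U_v$ is empty, and is~0 otherwise.
\end{proof}

\subsection{Typed graphs}

Fix a structure~$\Gamma$ with domain $D$ and relations $Q_1,\ldots,Q_m$ of arities $r_1,\ldots,r_m$. Let $r=\max\{1,r_1,\ldots,r_m\}$. Put $Q_0=\{(a,\ldots,a):a\in D\}\subseteq D^r$ and $r_0=r$, and let $L=m+r+3$.

We define a graph~$T$ whose vertices are called {\em types}. There is a {\em root type}, of depth~0. There is also a type $(d,h)$, of {\em depth}~$d$ and {\em height}~$h$, for each pair $1\leq d\leq h\leq L$. We name some of these types:
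$$\lambda_i=(2,\,i+2)\quad(0\leq i\leq m),\qquad\pi_j=(1,\,m+2+j)\quad(1\leq j\leq r).$$
The $\lambda_i$ are {\em link types} and the $\pi_j$ are {\em port types}. A link will hold a tuple of~$Q_i$, and a port will read its $j$th coordinate. The edges of~$T$ join
\begin{itemize}
\item the root type to $(1,h)$, for every~$h$;
\item $(d,h)$ to $(d+1,h)$, whenever $d<h$;
\item $\pi_j$ to $\lambda_i$, whenever $j\leq r_i$.
\end{itemize}
Every edge changes the depth by exactly one, so $T$ is bipartite. Every port type has greater height than every link type, and height less than~$L$.

\begin{defn}\label{defTyping}
A {\em typing} of a graph~$G$ is a homomorphism $G\to T$ in which every vertex of type $(d,h)$ has a neighbour of depth $d-1$ and, if $d<h$, a neighbour of type $(d+1,h)$. The vertices of root type are its {\em roots}.
\end{defn}

\begin{lem}\label{lemTyping}
For any graph~$G$ and set $M\subseteq V(G)$, there is at most one typing whose set of roots is~$M$. In polynomial time one can find it, or determine that there is none. In a typing, every vertex is within distance~$L$ of a root.
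\end{lem}

\begin{proof}
Depth changes by one along each edge, and every vertex other than a root has a neighbour of smaller depth. So the depth of a vertex is its distance from~$M$, and this is at most~$L$.

Let $v$ have type $(d,h)$, and consider the paths from~$v$ along which the depth increases. Height never increases along such a path, and depth is at most height. So none of these paths reaches a depth greater than~$h$. The last condition of Definition~\ref{defTyping} supplies one that reaches depth~$h$. Thus $h$ is the greatest depth reached, and it too is determined by $G$ and~$M$. To find the typing, compute these two numbers at every vertex and check Definition~\ref{defTyping}.
\end{proof}

We now build the graph~$A$. It has one colour of type~$\pi_j$ for each value $a\in D$, and one colour of type~$\lambda_i$ for each tuple $\mathbf t\in Q_i$. It has a single colour of every other type. Two colours are adjacent when their types are adjacent in~$T$, with one restriction: the colour~$a$ of type~$\pi_j$ and the colour $\mathbf t$ of type~$\lambda_i$ are adjacent only if $t_j=a$.

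The root colour has no demands. A colour of type $(d,h)$ demands the set of all colours of depth $d-1$. If $d<h$, it also demands the set of all colours of type $(d+1,h)$. An $A$-colouring is then satisfied exactly when the types of its colours form a typing.

Let $N(G,M)$ be the number of satisfied $A$-colourings of~$G$ whose set of roots is~$M$. The next two lemmas translate between these numbers and solutions over~$\Gamma$.

\begin{lem}\label{lemDecode}
Given $G$ and~$M$, one can in polynomial time either determine that $N(G,M)=0$, or construct an instance~$J$ with $N(G,M)=\hom(J,\Gamma)$.
\end{lem}

\begin{proof}
If there is no typing with roots~$M$, then $N(G,M)=0$. Otherwise, find the unique typing by Lemma~\ref{lemTyping}. Create a variable for each vertex of port type, and $r_i$ variables for each vertex of type~$\lambda_i$. If $i\geq1$, impose the constraint~$Q_i$ on these $r_i$ variables. If $i=0$, identify them. Whenever a vertex of type~$\pi_j$ is adjacent to a link, identify its variable with the $j$th variable of that link. All other vertices have their colours determined by their types. So the solutions of the resulting instance correspond bijectively to the colourings counted by $N(G,M)$.
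\end{proof}

\begin{lem}\label{lemEncode}
Given an instance~$J$ over~$\Gamma$, one can construct in polynomial time a connected graph~$G_J$ and a vertex~$z$ such that $N(G_J,\{z\})=\hom(J,\Gamma)$, while $N(G_J,\{v\})=0$ for every $v\neq z$.
\end{lem}

\begin{proof}
We construct $G_J$ together with a typing, starting from a root~$z$.
\begin{enumerate}
\item For each variable~$x$, add a vertex~$u_x$ of type~$\lambda_0$ and an adjacent new vertex of type~$\pi_1$.
\item For each constraint $Q_i(x_1,\ldots,x_{r_i})$, add a vertex of type~$\lambda_i$. For each $j\leq r_i$, add a new vertex of type~$\pi_j$ adjacent to this vertex and to~$u_{x_j}$.
\item Add two vertices of type $(1,L)$, and join every vertex of depth~1 to~$z$.
\item To each vertex of type $(d,h)$ created so far, attach a new path whose vertices have types $(d+1,h),\ldots,(h,h)$. No path is added if $d=h$.
\end{enumerate}
The assigned types satisfy Definition~\ref{defTyping}, and the instance obtained from them in Lemma~\ref{lemDecode} is isomorphic to~$J$. Hence $N(G_J,\{z\})=\hom(J,\Gamma)$.

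The two vertices of type $(1,L)$ begin two pendant paths of length~$L$ from~$z$. Every vertex $v\neq z$ is at distance more than~$L$ from the end of at least one of these paths. By Lemma~\ref{lemTyping}, no typing has $v$ as its only root.
\end{proof}

\subsection{The reduction}

For an integer~$x$, let $B_x$ be the bipartite graph $\widehat A$, with weight~$x$ on the root colour and weight $\sgn b$ on every other colour~$b$. The root colour has no demands, so it appears just once in~$\widehat A$, with positive sign. Whether a vertex is a root depends only on the underlying $A$-colouring. Lemma~\ref{lemDemands} therefore gives the exact identity
\begin{equation}\label{eqRoots}
Z_{B_x}(G)=\sum_{M\subseteq V(G)}x^{|M|}\,N(G,M).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmEncode}]
Take $x=k/s$, and let $H$ be the graph obtained from $B_x$ by Lemma~\ref{lemWeights}. Since $s^2$ divides~$k$, we have $x^2\equiv0\pmod k$. So the terms of~\eqref{eqRoots} with $|M|\geq2$ vanish modulo~$k$. If $G$ is not null, the term with $M=\emptyset$ is zero by Lemma~\ref{lemTyping}. Thus
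\begin{equation}\label{eqMain}
\hom(G,H)\equiv\frac ks\sum_{v\in V(G)}N(G,\{v\})\pmod k.
\end{equation}
The right-hand side depends only on the numbers $N(G,\{v\})$ modulo~$s$. By Lemma~\ref{lemDecode}, these can be found with at most $|V(G)|$ calls to an oracle for $\CSP{s}{\Gamma}$.

Conversely, given an instance~$J$, Lemma~\ref{lemEncode} and~\eqref{eqMain} give
$$\hom(G_J,H)\equiv(k/s)\hom(J,\Gamma)\pmod k.$$
So one call to an oracle for $\Hcol{k}$ determines $\hom(J,\Gamma)$ modulo~$s$.
\end{proof}

Each colour of~$A$ has at most two demands, and so at most four lifts. For fixed~$k$, the size of~$H$ is therefore polynomial in the size of~$\Gamma$.

\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
For (a), Corollary~\ref{corRadical} gives a structure $\Gamma'$ with $\CSP{p^f}{\Gamma}\eqT\CSP{p}{\Gamma'}$. Apply Theorem~\ref{thmEncode} to~$\Gamma'$, with $s=p$ and $k=p^e$.

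For (b), regard $H$ as a structure. Corollary~\ref{corRadical} gives a structure~$\Gamma$ with $\Hcol{p^e}\eqT\CSP{p}{\Gamma}$, in which every singleton is a relation. Lemma~\ref{lemDigits} then gives $\CSP{p}{\Gamma}\eqT\CSP{p^f}{\Gamma}$.
\end{proof}

The same two steps apply to any modulus~$k$. If $s$ is the product of the primes dividing~$k$, then every problem $\CSP{k}{\Gamma}$ is equivalent to $\Hcol{s^2}$ for some connected bipartite graph~$H$.

In view of Theorem~\ref{thmBK}, one might hope that $\Hcol{k}$ is easy only when all the constituents of the reduced form are trivial. This already fails for $k=4$.

\begin{ex}\label{exLinear}
Let $\Gamma$ have domain $\GF(5)$ and the two relations $x=1$ and $x+y+z=0$. Its solutions can be counted by Gaussian elimination. Let $H$ be the graph given by Theorem~\ref{thmEncode} for $s=2$ and $k=4$. Then $\Hcol{4}$ is in polynomial time, and $\hom(G_J,H)\equiv2\pmod 4$ exactly when the linear system~$J$ is solvable.

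Consider the two systems
$$\{x=1,\ y=1,\ x+y+z=0\}\qquad\text{and}\qquad\{x=1,\ y=1,\ x+y+y=0\},$$
both in the variables $x,y,z$. Only the first is solvable. Their encodings are connected bipartite graphs whose sides have the same sizes, so they have equally many homomorphisms to any trivial graph. Hence the reduced form of~$H$ modulo~4 has a constituent that is not trivial.
\end{ex}

\section{Other targets}\label{secOther}

We used the square factor of~$k$ only to select a root. Any other way of determining the roots from the input will serve, and gives an encoding with no change of modulus. For a symmetric integer matrix~$W$ indexed by a finite set~$I$, the {\em partition function} of a graph~$G$ is
$$\sum_{\phi:V(G)\to I}\ \prod_{uv\in E(G)}W(\phi(u),\phi(v)).$$
Here, as usual, we allow $G$ to have multiple edges.

\begin{thm}\label{thmOther}
Let $k\geq2$. For every structure~$\Gamma$, the problem $\CSP{k}{\Gamma}$ is equivalent to a problem of each of the following kinds.
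\begin{enumerate}
\item[(a)] Count, modulo~$k$, the homomorphisms to a fixed acyclic digraph.
\item[(b)] For a fixed bipartite graph~$H$ and a fixed colour~$o$, count modulo~$k$ the $H$-colourings of~$G$ that give colour~$o$ to all vertices of a set $M\subseteq V(G)$, specified in the input.
\item[(c)] Provided $k$ is odd, evaluate modulo~$k$ the partition function of a fixed symmetric matrix with entries in $\{0,1,-1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we show that the answer is either zero or $N(G,M)$, for a set~$M$ that is easily read from the input. Lemma~\ref{lemDecode} then gives the reduction to $\CSP{k}{\Gamma}$. As in Lemma~\ref{lemWeights}, integer weights are realised by taking copies of colours.

(a) Direct each edge of~$B_1$ towards its end of greater depth, and replace weights by copies. Let $G$ be the underlying graph of an input digraph. By Lemma~\ref{lemDemands}, we are counting the satisfied $A$-colourings of~$G$ in which every arc increases the depth. In such a colouring, the roots are exactly the vertices with no incoming arc. Call this set~$M$. The answer is $N(G,M)$ if there is a typing with roots~$M$ that agrees with the directions of the arcs, and is zero otherwise. For the converse reduction, direct the edges of~$G_J$ towards greater depth.

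(b) Obtain $H$ from~$B_0$ by Lemma~\ref{lemWeights}, and let $o$ be one of the $k$ copies of the root colour. The vertices of~$M$ are roots of weight~1. Any further root contributes a factor~$k$. So the answer is $N(G,M)$ modulo~$k$. For the converse reduction, use $G_J$ with $M=\{z\}$.

(c) Index the matrix by pairs $(b,\epsilon)$, where $b$ is a colour of~$\widehat A$ and $\epsilon=\pm1$. The entry for $(b,\epsilon)$ and $(b',\epsilon')$ is $\epsilon\epsilon'$ if $b$ and $b'$ are adjacent, and is~0 otherwise. Give $(b,\epsilon)$ weight $\epsilon/2$ if $b$ is the root colour, and weight $(\sgn b)/2$ otherwise. These are residues modulo~$k$, since $k$ is odd, so they can be realised by repeating rows and columns.

Fix an $\widehat A$-colouring, and sum over the choice of $\epsilon$ at a vertex of degree~$\delta$ and colour~$b$. The result is $(1-(-1)^\delta)/2$ if $b$ is the root colour, and $(\sgn b)(1+(-1)^\delta)/2$ otherwise. By Lemma~\ref{lemDemands}, the partition function is congruent to $N(G,M)$, where $M$ is the set of vertices of odd degree.

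For the converse reduction, replace every vertex of~$G_J$ by two copies, and every edge by the four edges between the copies of its ends. Add one vertex of type $(1,1)$, adjacent to the two copies of~$z$. The inherited types form a typing, and its two roots are the only vertices of odd degree. The two copies of a port must have the same colour, because they are adjacent to a common link. The two copies of a link must have the same colour, because their common ports determine its tuple. So the number of satisfied colourings with these roots is still $\hom(J,\Gamma)$.
\end{proof}

Partition functions over finite fields appear in~\cite{BK25} as the remaining obstacle in two special cases of modular CSP. Part~(c) shows that they contain the whole problem.

\begin{cor}
Let $p$ be an odd prime. The partition functions of symmetric matrices over $\GF(p)$ have a dichotomy at~$p$ if and only if the families in Corollary~\ref{corDichotomy} do.
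\end{cor}

\begin{proof}
One direction is Theorem~\ref{thmOther}(c). For the other, take a symmetric matrix~$W$ indexed by~$I$, with entries in $\{0,\ldots,p-1\}$. Let $\Gamma$ have as its domain the disjoint union of $I$ and $\{(a,b,i):1\leq i\leq W(a,b)\}$, and let its only relation consist of the triples $(a,b,(a,b,i))$. We show that $\CSP{p}{\Gamma}$ is equivalent to evaluating the partition function. Isolated vertices and unconstrained variables contribute known factors, so we ignore them.

A graph gives an instance over~$\Gamma$ with the same value if each edge $uv$ is replaced by a constraint on $u$, $v$ and a new variable. Conversely, an instance over~$\Gamma$ has no solutions if some variable occurs both in a third position and in one of the first two. Otherwise, whenever two constraints share their third variable, identify their first variables and identify their second variables. This preserves the number of solutions. Each third variable now occurs in one constraint, and contributes the weight of one edge.
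\end{proof}

It remains open whether the equivalent families of Corollary~\ref{corDichotomy} have a dichotomy for every prime. By the results above, it is enough to settle this for one modulus and one class of targets for each prime~$p$: connected bipartite graphs modulo~$p^2$, or any of the classes in Theorem~\ref{thmOther} modulo~$p$.

\begin{thebibliography}{99}

\bibitem{BG92}
R.~Beigel and J.~Gill.
Counting classes: thresholds, parity, mods, and fewness.
{\em Theoretical Computer Science}, 103:3--23, 1992.

\bibitem{Bul13}
A.~A. Bulatov.
The complexity of the counting constraint satisfaction problem.
{\em Journal of the ACM}, 60(5), 2013.

\bibitem{BK22}
A.~A. Bulatov and A.~Kazeminia.
Complexity classification of counting graph homomorphisms modulo a prime number.
In {\em Proc.\ STOC}, pages 1024--1037, 2022.

\bibitem{BK25}
A.~A. Bulatov and A.~Kazeminia.
Modular counting over 3-element and conservative domains.
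arXiv:2510.09950, 2025.

\bibitem{CCL13}
J.-Y. Cai, X.~Chen and P.~Lu.
Graph homomorphisms with complex values: a dichotomy theorem.
{\em SIAM Journal on Computing}, 42(3):924--1029, 2013.

\bibitem{CCD19}
H.~Chen, R.~Curticapean and H.~Dell.
The exponential-time complexity of counting (quantum) graph homomorphisms.
In {\em Proc.\ WG}, 2019.

\bibitem{DG00}
M.~Dyer and C.~Greenhill.
The complexity of counting graph homomorphisms.
{\em Random Structures and Algorithms}, 17:260--289, 2000.

\bibitem{DR13}
M.~Dyer and D.~Richerby.
An effective dichotomy for the counting constraint satisfaction problem.
{\em SIAM Journal on Computing}, 42(3):1245--1274, 2013.

\bibitem{Fab08}
J.~Faben.
The complexity of counting solutions to generalised satisfiability problems modulo~$k$.
arXiv:0809.1836, 2008.

\bibitem{FJ15}
J.~Faben and M.~Jerrum.
The complexity of parity graph homomorphism: an initial investigation.
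{\em Theory of Computing}, 11:35--57, 2015.

\bibitem{FV98}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory.
{\em SIAM Journal on Computing}, 28(1):57--104, 1998.

\bibitem{GLS18}
A.~G\"obel, J.~A.~G. Lagodzinski and K.~Seidel.
Counting homomorphisms to trees modulo a prime.
arXiv:1802.06103, 2018.

\bibitem{GGJT10}
L.~A. Goldberg, M.~Grohe, M.~Jerrum and M.~Thurley.
A complexity dichotomy for partition functions with mixed signs.
{\em SIAM Journal on Computing}, 39:3336--3402, 2010.

\bibitem{GHLX11}
H.~Guo, S.~Huang, P.~Lu and M.~Xia.
The complexity of weighted Boolean \#CSP modulo~$k$.
In {\em Proc.\ STACS}, 2011.

\bibitem{HN90}
P.~Hell and J.~Ne\v{s}et\v{r}il.
On the complexity of $H$-coloring.
{\em Journal of Combinatorial Theory, Series B}, 48:92--110, 1990.

\bibitem{KB25}
A.~Kazeminia and A.~A. Bulatov.
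Modular counting CSP: reductions and algorithms.
In {\em Proc.\ STACS}, 2025.

\bibitem{LGCF21}
J.~A.~G. Lagodzinski, A.~G\"obel, K.~Casel and T.~Friedrich.
On counting (quantum-)graph homomorphisms in finite fields of prime order.
In {\em Proc.\ ICALP}, 2021.

\bibitem{Lov67}
L.~Lov\'asz.
Operations with structures.
{\em Acta Mathematica Academiae Scientiarum Hungaricae}, 18:321--328, 1967.

\end{thebibliography}

\end{document}
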